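\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Eff}{Eff}
\newcommand{\Psef}{\overline{\Eff}^1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
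\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give a short proof of Moerman's formulas for the Fujita invariant and the $b$-invariant attached to Campana points, Darmon points and their variants. The proof uses coordinates on the Picard group of a pair in which the canonical class and the effective divisors can be read off directly. We also correct the index set in the stated formula for the $b$-invariant, and justify the passage from effective to pseudo-effective classes.
\end{abstract}
\title{The exponents in Manin's conjecture for $\cM$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Manin's conjecture predicts that, outside a thin set, the number of rational points of height at most $T$ on a rationally connected variety grows like $T^a(\log T)^{b-1}$. Both exponents are determined by the cone of pseudo-effective divisors \cite{FMT89,BM90,LST22}. Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTVA21} extended the prediction to Campana points, while Streeter \cite{Str22} found larger powers of the logarithm when counting weak Campana points.

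In \cite[Conjecture 1.4]{Moe25}, Moerman placed these counting problems in a single framework, that of $\cM$-points on a pair $(X,M)$. He attached to the pair a Picard group, a canonical class and an effective cone, and used them to define exponents $a((X,M),L)$ and $b(K,(X,M),L)$. His main theorem \cite[Theorem 1.7]{Moe25} expresses these in terms of $X$ for five kinds of points. In this article we give a short proof of that theorem, with two necessary corrections to its wording.

\subsection{The exponents for Campana pairs}\label{section: setting}
Throughout, $X$ is a smooth proper rationally connected variety of positive dimension over a number field $K$, and $L$ is a big and nef $\Q$-divisor class on $X$. We fix a $\Q$-divisor $D_{\bfm}$ on $X$ and a finite Galois extension $E/K$ with group $G$ such that
$$D_{\bfm,E}=\sum_{i=1}^n\left(1-\frac1{m_i}\right)D_i.$$
Here the $m_i\geq2$ are integers, and the $D_i$ are distinct prime divisors whose sum has strict normal crossings. Put
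$$a=\inf\{t\in\R\mid tL+K_X+D_{\bfm}\in\Psef(X)\},\qquad A=aL+K_X+D_{\bfm}.$$
Let $\cF$ be the minimal supported face of $\Psef(X)$ containing $A$, and let $b$ be its codimension.

For $\bfw\in\N^n$ write $\ell(\bfw)=\sum_i w_i/m_i$. Let $B$ be the set of all $(\bfw,c)$ such that
\begin{enumerate}
\item $\ell(\bfw)=1$ and $\bfw$ has at least two nonzero coordinates,
\item $c$ is an irreducible component of $\bigcap_{w_i>0}D_i$,
\item no effective $\R$-divisor with class $A$ contains $c$ in its support.
\end{enumerate}
Let $B'\subset B$ consist of the elements for which the $D_i$ with $w_i>0$ are all conjugate under $G$. We recall the pairs $(X,M)$ and their invariants in Section \ref{section: pairs}.

\begin{theorem}\label{theorem: main}
Let $(X,M)$ be the pair attached to the (geometric) Campana points, the (geometric) Darmon points or the weak Campana points on $(X,D_{\bfm})$. Then
$$a((X,M),L)=a,$$
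and the adjoint class $a\pr_M^*L+K_{(X,M)}$ is rigid if and only if $A$ is rigid. Moreover:
\begin{itemize}
\item For geometric Campana points and geometric Darmon points, $$b(K,(X,M),L)=b.$$
\item For weak Campana points, if $a>0$, then $$b(K,(X,M),L)=b+\#(B/G).$$
\item For Campana points and Darmon points, if $a>0$, then $$b(K,(X,M),L)=b+\#(B'/G).$$
\end{itemize}
If $\Eff^1(X)$ is polyhedral, these formulas also hold with minimal faces in place of minimal supported faces on both sides.
\end{theorem}

We prove the theorem in Propositions \ref{prop: Fujita} and \ref{prop: b}. In \cite[Theorem 1.7]{Moe25} the cone $\Eff^1(X)$ is assumed to be rational polyhedral. That paper uses both kinds of faces, and the last sentence of our theorem shows that the choice does not matter.

\begin{remark}\label{remark: corrections}
Read literally, \cite[Theorem 1.7]{Moe25} fails in two ways, which explains the two changes above.

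First, in place of (3) it only asks that no $D_i$ with $w_i>0$ appears in the support of $A$. This can give the wrong value (Example \ref{example: index set}). Our condition is the one in \cite[Proposition 6.10]{Moe25}, from which that theorem is deduced.

Second, it does not mention the condition $a>0$. This condition holds for every pair to which the conjecture applies (Remark \ref{remark: positivity}) and is part of the definition of adjoint rigidity in \cite[Definition 4.44]{Moe25}. The formula for the $b$-invariant can fail without it (Example \ref{example: negative}).
\end{remark}

\subsection{The method and earlier work}
The proof in \cite{Moe25} establishes a concavity property of monomial valuations (Lemma 4.21 there), and uses polyhedra to discard generators (Lemma 4.39). It then introduces an intrinsic log-canonical class (Definition 6.2 and Proposition 6.3), and finds a basis for the cokernel of a map between quotients of Picard groups (Proposition 6.10). We replace these steps by one change of coordinates, Lemma \ref{lemma: coordinates}. The Fujita invariant and rigidity are immediate from it, and the span of the face defining the $b$-invariant can be written down explicitly.

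The idea is to treat $(X,M)\to X$ like a birational morphism with nonnegative discrepancies. Our model is the proof by Hassett, Tanimoto and Tschinkel \cite[\S2]{HTT15} that the classical exponents are birational invariants. The relation between faces and components of adjoint divisors also appears in \cite{LST22}. Moerman already notes the analogy with weighted blow-ups \cite[Remark 4.17]{Moe25}. Our first coordinate amounts to his restriction to the Darmon pair, and our rigidity argument is essentially that of \cite[Proposition 6.7]{Moe25}.

We use one deep result, a theorem of Birkar, Cascini, Hacon and McKernan, and only for a step that is missing from \cite{Moe25}. There it is shown that certain divisors do not occur in any effective adjoint divisor, and it is inferred that they lie outside the corresponding face of the \emph{closed} cone. Example \ref{example: negative} shows that this inference can fail for supported faces, even when $\Eff^1(X)$ is rational polyhedral. Lemma \ref{lemma: multiplicity} supplies the step when $a>0$. No result of \cite{Moe25} is used in our proof.

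\subsection{Structure of the paper}
Section \ref{section: notation} fixes conventions. Section \ref{section: pairs} recalls the Picard group of a pair and introduces the coordinates. Theorem \ref{theorem: main} is proved in Section \ref{section: invariants}. Section \ref{section: compatibility}, which is not needed for the proof, justifies Remark \ref{remark: corrections}.

\section{Notation}\label{section: notation}
\subsection{Vectors and cones}
We have $0\in\N$, and $\bfe_1,\dots,\bfe_n$ is the standard basis of $\R^n$. The linear span of a set $F$ is $\langle F\rangle$.

Let $C$ be a convex cone. A \textit{face} of $C$ is a convex subcone $F$ such that $x,y\in C$ and $x+y\in F$ imply $x,y\in F$. A linear form \textit{supports $C$ at $x$} if it is nonnegative on $C$ and vanishes at $x$. Its zero set in $C$ is then a \textit{supported face}. Every face of a polyhedral cone is supported.

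We call $C$ \textit{polyhedral at} $x\in C$ if it agrees with a polyhedron near $x$. It is then defined near $x$ by finitely many inequalities $\sigma_j\geq0$, where each $\sigma_j$ supports $C$ at $x$. The form $\sigma=\sum_j\sigma_j$ also supports $C$ at $x$, and
\begin{equation}\label{eq: sigma}
y\in C,\ \sigma(y)=0\quad\Longrightarrow\quad x-\varepsilon y\in C\text{ for small }\varepsilon>0,
\end{equation}
since every $\sigma_j$ vanishes at such a $y$.

\subsection{Geometry}
Divisors have real coefficients unless we say otherwise, and we often use one symbol for a divisor and its class. A \textit{representative} of a class is a divisor with that class. The classes having an effective representative form the cone $\Eff^1$, whose closure is $\Psef$. A class is \textit{rigid} if it has exactly one effective representative with rational coefficients. On a smooth proper rationally connected variety, the real Picard group is finite-dimensional and agrees with the real N\'eron--Severi group.

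\section{Pairs and their Picard groups}\label{section: pairs}
The definitions in this section are those of \cite[\S\S3--4]{Moe25}, specialized to the five pairs in question and written over $E$. We omit infinite multiplicities, which do not enter the Picard group.

\subsection{Pairs and generators}
For a $G$-orbit $O\subset\{1,\dots,n\}$, put $w_O=\sum_{i\in O}w_i$ and let $m_O$ be the common value of the $m_i$ with $i\in O$.

\begin{definition}
The pair $(X,M)$ is given by $D_1,\dots,D_n$ and the set $\fM$ of all $\bfw\in\N^n$ satisfying the relevant condition below.
\begin{itemize}
\item Geometric Campana points: each $w_i$ is zero or at least $m_i$.
\item Geometric Darmon points: each $w_i$ is divisible by $m_i$.
\item Campana points: each $w_O$ is zero or at least $m_O$.
\item Darmon points: each $w_O$ is divisible by $m_O$.
\item Weak Campana points: $\bfw=\mathbf0$ or $\ell(\bfw)\geq1$.
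\end{itemize}
A \textit{generator} is a tuple $\gamma=(\bfw,c)$, where $\bfw\in\fM\setminus\{\mathbf0\}$ is not a sum of two or more nonzero elements of $\fM$, and $c$ is an irreducible component of $\bigcap_{w_i>0}D_i$. The set of generators is denoted by $\Gamma$.
\end{definition}

The set $\Gamma$ is finite, because $\bfw\in\fM$ and $w_i\geq2m_i$ imply $\bfw-m_i\bfe_i\in\fM$. In all five cases $\ell\geq1$ on $\fM\setminus\{\mathbf0\}$, so an element of $\fM$ with $\ell(\bfw)=1$ cannot be decomposed. In particular, each $(m_i\bfe_i,D_i)$ is a generator. We call the other generators \textit{exceptional}, and write $\Gamma'$ for the set of these.

Put $B_M=B\cap\Gamma'=\{(\bfw,c)\in B\mid\bfw\in\fM\}$. Since $\ell(\bfw)=\sum_iw_i/m_i=\sum_Ow_O/m_O$, the definition gives
\begin{equation}\label{eq: B_M}
B_M=\begin{cases}
\emptyset&\text{for geometric Campana or geometric Darmon points,}\\
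B'&\text{for Campana or Darmon points,}\\
B&\text{for weak Campana points.}
\end{cases}
\end{equation}

\subsection{Divisors on pairs}
Let $\gamma=(\bfw,c)\in\Gamma$. Local equations $f_i$ of the $D_i$ with $w_i>0$ form a regular system of parameters of $\cO_{X_E,c}$. Let $v_\gamma$ be the monomial valuation giving $f_i$ the weight $w_i$. Thus an element $h$ of this ring has $v_\gamma(h)\geq k$ exactly when it lies in the ideal generated by the monomials of weight at least $k$.

We evaluate $v_\gamma$ on divisors by local equations and linearity, so that $v_\gamma(D_i)=w_i$ for all $i$. Comparing the weight of a monomial with its degree gives
\begin{equation}\label{eq: comparison}
\mult_cD\leq v_\gamma(D)\leq\max(\bfw)\mult_cD\qquad\text{for effective }D.
\end{equation}

\begin{definition}
Let $U=X\setminus\Supp D_{\bfm}$, and take a symbol $\tilde D_\gamma$ for each $\gamma\in\Gamma$. The space of divisors on $(X,M)$ is
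$$\Div(X,M)_\R=\Big(\Div(U_E)_\R\oplus\bigoplus_{\gamma\in\Gamma}\R\tilde D_\gamma\Big)^G.$$
A divisor is \textit{effective} if its coefficients are nonnegative. The \textit{pullback} of a divisor $D$ on $X$ is
$$\pr_M^*D=D|_U+\sum_{\gamma\in\Gamma}v_\gamma(D)\tilde D_\gamma.$$
The space $\Pic(X,M)_\R$ is the quotient of $\Div(X,M)_\R$ by the span of the pullbacks of principal divisors. The \textit{canonical class} is
$$K_{(X,M)}=\pr_M^*K_X+\sum_{\gamma=(\bfw,c)\in\Gamma}(w_1+\dots+w_n-1)\tilde D_\gamma.$$
\end{definition}

\begin{definition}
The \textit{Fujita invariant} $a((X,M),L)$ is the infimum of the $t\in\R$ for which $t\pr_M^*L+K_{(X,M)}$ lies in $\Psef(X,M)$. The class obtained at the infimum is the \textit{adjoint class} $\tilde A$. The \textit{$b$-invariant} $b(K,(X,M),L)$ is the codimension of the minimal supported face of $\Psef(X,M)$ containing $\tilde A$.
\end{definition}

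\subsection{Coordinates on the Picard group}
For a divisor $D$ on $X$ and a $G$-invariant vector $\bfy\in\R^{\Gamma'}$, we write
$$(D,\bfy)=\pr_M^*D+\sum_{\gamma\in\Gamma'}y_\gamma\tilde D_\gamma.$$
We define $\bfr\in(\R^{\Gamma'})^G$ by $r_{(\bfw,c)}=\ell(\bfw)-1\geq0$.

\begin{lemma}\label{lemma: coordinates}
Every divisor on $(X,M)$ is uniquely of the form $(D,\bfy)$, and it is effective if and only if
\begin{equation}\label{eq: effective}
D\geq0\quad\text{and}\quad v_\gamma(D)+y_\gamma\geq0\text{ for all }\gamma\in\Gamma'.
\end{equation}
In these coordinates,
$$\Pic(X,M)_\R=\Pic(X)_\R\oplus(\R^{\Gamma'})^G\quad\text{and}\quad K_{(X,M)}=(K_X+D_{\bfm},\bfr).$$
\end{lemma}
\begin{proof}
The divisor $(D,\bfy)$ agrees with $D$ on $U$. Its coefficient at $\tilde D_{(m_i\bfe_i,D_i)}$ is $m_i$ times the coefficient of $D_i$ in $D_E$, and its coefficient at an exceptional $\tilde D_\gamma$ is $v_\gamma(D)+y_\gamma$. Given any $G$-invariant coefficients, we can therefore solve uniquely for $D$ and then for $\bfy$. The same description gives \eqref{eq: effective}. The principal divisors on the pair are the $(D,\mathbf0)$ with $D$ principal, which gives the Picard group. Finally,
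$$K_{(X,M)}-\pr_M^*(K_X+D_{\bfm})=\sum_{\gamma\in\Gamma}\Big(\sum_iw_i-1-\sum_i\big(1-\tfrac1{m_i}\big)w_i\Big)\tilde D_\gamma=\sum_{\gamma\in\Gamma}(\ell(\bfw)-1)\tilde D_\gamma,$$
and this equals $(0,\bfr)$ because $\ell(m_i\bfe_i)=1$.
\end{proof}

\section{The Fujita invariant and the \texorpdfstring{$b$}{b}-invariant}\label{section: invariants}
\subsection{The Fujita invariant and rigidity}
\begin{proposition}\label{prop: Fujita}
We have $a((X,M),L)=a$ and $\tilde A=(A,\bfr)$. The class $\tilde A$ is rigid if and only if $A$ is rigid.
\end{proposition}
\begin{proof}
Let $x\in\Pic(X)_\R$. Since $\bfr\geq\mathbf0$, Lemma \ref{lemma: coordinates} shows that $D\mapsto(D,\bfr)$ is a bijection from the effective representatives of $x$ to those of $(x,\bfr)$. The continuous maps $x\mapsto(x,\bfr)$ and $(x,\bfy)\mapsto x$ preserve effective classes, and hence pseudo-effective classes. Therefore
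$$t\pr_M^*L+K_{(X,M)}=(tL+K_X+D_{\bfm},\bfr)$$
is pseudo-effective exactly when $tL+K_X+D_{\bfm}$ is. This proves the first assertion. The second follows from the bijection for $x=A$, as $(D,\bfr)$ has rational coefficients exactly when $D$ does.
\end{proof}

\subsection{The \texorpdfstring{$b$}{b}-invariant}
To control limits of effective classes we need the following bound, which we prove in Section \ref{section: multiplicity}.

\begin{lemma}\label{lemma: multiplicity}
Assume that $a>0$ and let $(\bfw,c)\in B$. There is a linear form $\lambda$ on $\Pic(X)_\R$ such that $\lambda(A)=0$ and $\lambda(D)\geq\mult_cD$ for every effective divisor $D$.
\end{lemma}

\begin{proposition}\label{prop: b}
Assume that $a>0$ or $B_M=\emptyset$. Then the minimal supported face of $\Psef(X,M)$ containing $\tilde A$ spans
$$W=\{(x,\bfy)\mid x\in\langle\cF\rangle,\ y_\gamma=0\text{ for all }\gamma\in B_M\}.$$
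If $\Eff^1(X)$ is polyhedral, then the minimal face containing $\tilde A$ also spans $W$.
\end{proposition}

The space $W$ has codimension $b+\#(B_M/G)$. By \eqref{eq: B_M}, the proposition therefore gives the remaining assertions of Theorem \ref{theorem: main}.

\begin{proof}
Let $\tilde\cF$ be either of the two faces. Note that in the second case $\cF$ is also the minimal face containing $A$.

\textit{The inclusion $W\subset\langle\tilde\cF\rangle$.} Since $\tilde A=(A,\mathbf0)+(0,\bfr)$, both summands lie in $\tilde\cF$. The classes $x\in\Psef(X)$ with $(x,\mathbf0)\in\tilde\cF$ thus form a face containing $A$, which is supported if $\tilde\cF$ is. Hence this face contains $\cF$.

It remains to show that $(0,\bfu)\in\tilde\cF$ when $\bfu$ is the indicator vector of the orbit of some $\gamma=(\bfw,c)\in\Gamma'\setminus B_M$. For such $\gamma$, either $r_\gamma>0$, or $c$ lies in the support of an effective representative $A_0$ of $A$, so that $v_\gamma(A_0)>0$. Accordingly, $(0,\bfr)-\varepsilon(0,\bfu)$ or $(A_0,\mathbf0)-\varepsilon(0,\bfu)$ is effective for small $\varepsilon>0$. As $(0,\bfu)$ is effective and $\tilde\cF$ is a face, we get $(0,\bfu)\in\tilde\cF$.

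\textit{The inclusion $\tilde\cF\subset W$.} Every form supporting $\Psef(X,M)$ at $\tilde A$ vanishes on $\tilde\cF$. A form cutting out $\cF$, composed with the projection $(x,\bfy)\mapsto x$, is such a form. So every $(x,\bfy)\in\tilde\cF$ has $x\in\cF$.

Now let $\gamma\in B_M$. By Lemma \ref{lemma: multiplicity} and \eqref{eq: comparison}, there is a form $\lambda$ with $\lambda(A)=0$ and $\lambda(D)\geq v_\gamma(D)$ for all effective $D$. It supports $\Psef(X)$ at $A$, so it vanishes on $\cF$. By \eqref{eq: effective}, the form
$$(x,\bfy)\longmapsto\lambda(x)+y_\gamma$$
is nonnegative on $\Eff^1(X,M)$, and hence on its closure. Its value at $\tilde A$ is $r_\gamma=0$. It therefore vanishes on $\tilde\cF$, and every $(x,\bfy)\in\tilde\cF$ has $y_\gamma=-\lambda(x)=0$.
\end{proof}

\begin{remark}
Lemma \ref{lemma: multiplicity} can often be avoided. It is not used for geometric Campana or geometric Darmon points. If $X$ is projective and $A=0$, as for the log-anticanonical height, one can take $\lambda$ to be the degree in a projective embedding.

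Nor is it needed to bound the minimal face of $\Eff^1(X,M)$ itself. That face is generated by the divisors with $0\leq(D,\bfy)\leq(A_0,\bfr)$ for some effective representative $A_0$ of $A$. By \eqref{eq: effective}, these satisfy $0\leq D\leq A_0$ and $y_\gamma=0$ for $\gamma\in B_M$, so they lie in $W$.
\end{remark}

\subsection{The bound on multiplicities}\label{section: multiplicity}
We use the following standard result. For a proof in the log smooth case that avoids the minimal model program, see \cite[Theorem B]{CL12}.

\begin{theorem}[{\cite[Corollary 1.1.5 and Theorem D]{BCHM10}}]\label{theorem: BCHM}
Let $Y$ be a smooth projective variety over an algebraically closed field of characteristic zero, and let $H$ be an ample $\Q$-divisor. Let $\mathcal P$ be a rational polytope of effective divisors $\Theta$ such that $(Y,\Theta)$ is klt. Then the $\Theta\in\mathcal P$ for which $K_Y+H+\Theta$ is $\R$-linearly equivalent to an effective divisor form a polytope.
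\end{theorem}

\begin{proof}[Proof of Lemma \ref{lemma: multiplicity}]
We may extend scalars to $\overline K$ and replace $c$ by one of its geometric components. Multiplicities do not change. Condition (3) in the definition of $B$ persists, because the average of the Galois conjugates of an effective representative of $A$ is an effective representative over $K$.

Choose a log resolution $f\colon Y\to X$ of $(X,D_{\bfm})$, with $Y$ projective, that factors through the blow-up of $c$. Let $P\subset Y$ be the strict transform of the exceptional divisor of that blow-up, so that $P$ has coefficient $\mult_cD$ in $f^*D$. Write
$$K_Y+\Delta=f^*(K_X+D_{\bfm})+Z,$$
where $\Delta$ and $Z$ are effective without common components, $f_*\Delta=D_{\bfm}$ and $f_*Z=0$. The pair $(Y,\Delta)$ is klt because $(X,D_{\bfm})$ is. The coefficient of $P$ in $Z-\Delta$ is
$$\operatorname{codim}c-1-\sum_{w_i>0}\Big(1-\frac1{m_i}\Big)=\sum_{w_i>0}\frac1{m_i}-1\leq\ell(\bfw)-1=0,$$
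so $P$ is not a component of $Z$. Consider the pseudo-effective class
$$A_Y=f^*A+Z=K_Y+\Delta+af^*L.$$
Its effective representatives are the divisors $f^*A_0+Z$, with $A_0$ an effective representative of $A$. By condition (3), none of them contains $P$.

Next, $\Eff^1(Y)$ contains $A_Y$ and is polyhedral there, by a well-known argument (compare \cite[\S2]{HTT15}). As $a>0$, the class $af^*L$ is big and nef. Kodaira's lemma thus lets us write $A_Y=K_Y+H+\Theta$ with $H$ ample, $\Theta$ effective and $(Y,\Theta)$ klt. After moving small multiples of prime divisors from $H$ to $\Theta$, we may assume that the components of $\Theta$ span $\Pic(Y)_\R$ and that $H$ is rational. When the coefficients of $\Theta$ vary in a small rational box, the classes $K_Y+H+\Theta$ fill a neighbourhood of $A_Y$. The effective ones form a polytope by Theorem \ref{theorem: BCHM}. This polytope is closed, so it contains $A_Y$.

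Let $\sigma$ support $\Eff^1(Y)$ at $A_Y$ as in \eqref{eq: sigma}. No class $A_Y-\varepsilon P$ with $\varepsilon>0$ is effective, so $\sigma(P)>0$. Put $\lambda(x)=\sigma(f^*x)/\sigma(P)$. The numbers $\sigma(f^*A)$ and $\sigma(Z)$ are nonnegative with sum zero, so $\lambda(A)=0$. For effective $D$ we have $f^*D\geq(\mult_cD)P$, and hence $\lambda(D)\geq\mult_cD$.
\end{proof}

\section{Compatibility with the original statement}\label{section: compatibility}
\subsection{The index set}
Suppose that $\Eff^1(X)$ is polyhedral. An effective divisor $D$ then has its class in $\cF$ exactly when $A-\varepsilon D$ is effective for small $\varepsilon>0$. So condition (3) says that $c$ lies in no effective divisor with class in $\cF$, as in \cite[Proposition 6.10]{Moe25}.

Condition (3) implies that no $D_i$ with $w_i>0$ occurs in an effective representative of $A$, which is the condition of \cite[Theorem 1.7]{Moe25}. Since $c\subset D_i$ if and only if $w_i>0$, the converse holds whenever all effective representatives of $A$ are supported on the boundary, for instance when $A=0$. For $a>0$, Theorem \ref{theorem: main} shows that the formula as originally worded holds exactly when the two conditions select the same generators. They need not do so, even for log Fano pairs.

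\begin{example}\label{example: index set}
Let $X=\mathbb P^1\times\mathbb P^1$ over $\Q$, and let $D_{\bfm}=\frac12\{x_0^2y_1^2+x_1^2y_0^2=0\}$. Over $\Q(\sqrt{-1})$ the boundary consists of two conjugate curves $D_1,D_2$ of type $(1,1)$, which meet transversally in two rational points. For $L$ of type $(1,2)$ we find that $a=1$, that $A$ has type $(0,1)$, and that $b=1$.

The effective representatives of $A$ are the convex combinations of fibres of one ruling. Every point lies on a fibre, so $B=B'=\emptyset$ and all five $b$-invariants equal $1$. However, neither $D_1$ nor $D_2$ occurs in such a representative. The original wording thus counts both intersection points, with $\bfw=(1,1)$, and gives the value $3$ for Campana, Darmon and weak Campana points.
\end{example}

\subsection{The sign of the Fujita invariant}
\begin{remark}\label{remark: positivity}
The conjecture in \cite{Moe25} concerns rationally connected pairs, as in \cite[Definition 5.1]{Moe25}. A standard argument shows that these have $a>0$. For such a pair, $X$ is dominated by a family of nonconstant maps $g\colon\mathbb P^1\to X$ whose multiplicity vectors along $D_1,\dots,D_n$ are sums of elements of $\fM$. Suppose that $g^{-1}(\bigcup_iD_i)$ has $s$ points for general $g$. Then $\deg g^*(\sum_iD_i/m_i)\geq s$, since $\ell\geq1$ on $\fM\setminus\{\mathbf0\}$. The logarithmic ramification formula, applied to a dominant generically finite subfamily, gives $\deg g^*(K_X+\sum_iD_i)\leq s-2$. Hence $\deg g^*(K_X+D_{\bfm})\leq-2$. So $K_X+D_{\bfm}$ is not pseudo-effective, and $a>0$.
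\end{remark}

The last example shows that polyhedrality of $\Eff^1(X)$ cannot replace the condition $a>0$. The surface is of a type found by Nikulin \cite[Example 1.4.1]{Nik00}.

\begin{example}\label{example: negative}
Take the minimal resolution of the toric cubic surface $xyz=w^3$. On each of the three $(-1)$-curves in its boundary, blow up a rational point that is smooth on the boundary. The resulting surface $X$ has Picard rank $10$ and an anticanonical cycle $C$ of nine $(-2)$-curves. Thus $C$ is nef, $C^2=0$, and the components of $C$ span $C^\perp$. Choose the points so that $\cO(C)|_C\in\Pic^0(C)\cong\mathbb G_m$ has infinite order.

A curve disjoint from $C$ would have class proportional to $C$, which this choice excludes. So the only curves orthogonal to $C$ are its components. It follows that every effective representative of $C$ is supported on $C$. It also follows that the $(-2)$-curves form a single extended Dynkin diagram of rank $8$, so $\Eff^1(X)$ is rational polyhedral by \cite[Proposition 5.1]{AL11}.

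Let $D_1,D_2$ be general members of a sufficiently ample linear system, and put $D_{\bfm}=\frac12(D_1+D_2)$. Then $L=K_X+D_{\bfm}-C$ is ample, $a=-1$ and $A=C$. Enlarge $K$ so that the points of $D_1\cap D_2$ are rational, and consider weak Campana points. These intersection points lie outside $C$, so $B\neq\emptyset$.

Let $(x,\bfy)\mapsto N\cdot x+\sum_\gamma s_\gamma y_\gamma$ be any form supporting $\Psef(X,M)$ at $\tilde A$. By \eqref{eq: effective}, all $s_\gamma\geq0$ and $N\cdot D\geq s_\gamma v_\gamma(D)$ for effective $D$. Thus $N$ is nef. Evaluating at $\tilde A$ gives $N\cdot C=0$, so $N^2=0$ by the Hodge index theorem. For $\gamma=((1,1),p)\in B$, let $f$ be the blow-up of $p$, with exceptional curve $P$. The inequalities above say that $f^*N-s_\gamma P$ is nef. Its square is $-s_\gamma^2$, so $s_\gamma=0$.

Every $\tilde D_\gamma$ with $\gamma\in B$ therefore lies in the minimal supported face, although none occurs in an effective representative of $\tilde A$. The span of this face also contains $W$, as the first inclusion in Proposition \ref{prop: b} did not use the sign of $a$. Hence $b(K,(X,M),L)\leq b<b+\#(B/G)$.
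\end{example}

\end{document}
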